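# A short proof of Hölder non-uniqueness for the inhomogeneous incompressible Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giri and Koley constructed infinitely many $C^\alpha$ solutions, $\alpha<1/7$, of the inhomogeneous incompressible Euler equations on $\mathbb T^3$ with the same initial data and positive non-constant density. We give a short, self-contained proof. It works for every $\alpha<1/5$ and joins any two smooth states at rest of equal mass. The iteration adds explicit constant-coefficient waves on small moving cells and controls only first derivatives.

## 1. Introduction

We consider continuous distributional solutions ("weak solutions") of

$$
\partial_t\varrho+\operatorname{div}(\varrho u)=0,\qquad
\partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)+\nabla p=0,\qquad
\operatorname{div}u=0. \tag{1}
$$

**Previous results.** Giri and Koley [9, Theorem 1.1] proved that, for $0\le\alpha<1/7$, there are infinitely many weak solutions $(\varrho,u)\in C^\alpha([0,T]\times\mathbb T^3)$ with the same initial data and with $\varrho$ positive and non-constant. Their proof adapts the schemes of Isett [11] and De Lellis–Kwon [3]. It uses three error tensors, mollification in space and along trajectories, higher material derivatives, a microlocal lemma, and two inverse divergence operators. I know of no later simplification. The recent papers [14, 15] treat the viscous and compressible analogues.

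For constant density, exponents below $1/5$ were reached in [10, 1] and exponents below $1/3$ in [12]. Spatially localized versions are in [13] and [6]. One can deduce the literal statement of [9] from the compactly supported flows of Isett–Oh [13], by letting the density vary only where the fluid is at rest. That deduction relies on the whole construction of [13], and its density never changes. We use none of these results.

**Theorem 1.** *Let $0\le\alpha<1/5$ and $T>0$. Let $\varrho^-,\varrho^+$ be smooth positive functions on $\mathbb T^3$ with equal integrals. Then (1) has a weak solution $(\varrho,u)\in C^\alpha(\mathbb R\times\mathbb T^3)$, with $p=0$ and $\inf\varrho>0$, such that*

$$
(\varrho,u)=(\varrho^-,0)\quad\text{for }t\le0,\qquad (\varrho,u)=(\varrho^+,0)\quad\text{for }t\ge T.
$$

Fix a non-constant $\varrho^-$ and vary $\varrho^+$. This gives infinitely many solutions on $[0,T]$ with the same initial data, positive non-constant density, and different final densities. So Theorem 1 contains the theorem of [9]. As there, no energy inequality is asserted.

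**What is new.** Theorem 1 has a larger exponent than [9] and prescribes both end states, but the main contribution is the proof, which rests on two observations.

* On cells of the right size, *all* coefficients can be frozen. Each wave is then an explicit exact solution of a constant-coefficient linear system, and the new error is an algebraic expression. No derivative is lost, so we need no mollification, flow maps, commutator estimates or stationary phase.
* When the errors are measured in the frame of the fluid, the cubic interaction is negligible. The third error tensor of [9] is not needed.

**Borrowed ideas.** Linear relaxation and localization by potentials come from De Lellis–Székelyhidi [4]; see [7, 14] for variable density. Phases moving with constant velocities appear in [5]. The tubes are the Mikado flows of Daneri–Székelyhidi [2], with the Mikado densities of Modena–Székelyhidi [16]. Localized waves with geometrically growing frequencies appear in [13]. Shifting the tubes of neighbouring cells to keep them apart is an idea of De Lellis–Kwon [3], also used in [8, 9]. Everything we need is proved below.

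**Notation.** After a dilation of space-time, $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. Fields on $\mathbb T^3$ are viewed as periodic fields on $\mathbb R^3$. We write $\langle\cdot\rangle$ for the mean over $\mathbb T^3$, $|\cdot|$ for the Euclidean norm, and $v\odot w=v\otimes w+w\otimes v$.

## 2. The iteration

A *relaxed flow* is a smooth solution $(\varrho,u,m,U)$ on $\mathbb R\times\mathbb T^3$, with $U$ a symmetric matrix, of the linear system

$$
\partial_t\varrho+\operatorname{div}m=0,\qquad \partial_tm+\operatorname{div}U=0,\qquad \operatorname{div}u=0. \tag{2}
$$

Its *defect* is $E=(R,S)$, where

$$
R=m-\varrho u,\qquad S=U-m\odot u+\varrho u\otimes u .
$$

If $E=0$, then $m=\varrho u$ and $U=\varrho u\otimes u$, so (2) becomes (1) with $p=0$.

Given an amplitude $a>0$ and a length $r>0$, put

$$
\tau=r/a,\qquad D_t=\partial_t+u\cdot\nabla,\qquad [F]=r|\nabla F|+\tau|D_tF|.
$$

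Let $\varepsilon>0$ be a small number, the same at all stages. A relaxed flow is *$(a,r)$-good* if, at every point,

$$
|E|\le a^2,\qquad [E]\le\varepsilon a^2,\qquad [(\varrho,u)]\le\varepsilon a. \tag{3}
$$

**Proposition 2.** *Let $K\ge1$ and $0<\gamma<1/2$. There is $C_0=C_0(K)$ such that the following holds for all sufficiently small $\varepsilon$, depending only on $K$ and $\gamma$.*

*Let $0<a\le\varepsilon$, and let $1/r\ge5$ be an integer. Suppose that $(\varrho,u,m,U)$ is $(a,r)$-good, that $K^{-1}\le\varrho\le K$, and that $E=0$ for $t$ outside a compact interval $I$. Then there is an $(\varepsilon^\gamma a,\varepsilon^{5/2}r)$-good relaxed flow $(\varrho',u',m',U')$ which equals the given one when $\operatorname{dist}(t,I)>2\tau$ and satisfies*

$$
|(\varrho',u')-(\varrho,u)|\le C_0a .
$$

**Proof of Theorem 1.** Choose $\gamma\in(5\alpha/2,1/2)$, and $K$ with $2/K\le\varrho^\pm\le K/2$. Take $\varepsilon$ as in Proposition 2, with $\varepsilon^{-1/2}$ an integer. Set $a_q=\varepsilon^{\gamma q}a_0$, where $a_0\le\varepsilon$ is so small that $C_0\sum_q a_q\le1/K$.

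Solve $\Delta\psi=\varrho^+-\varrho^-$ on $\mathbb T^3$. Let $\sigma:\mathbb R\to[0,1]$ be smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Then

$$
(\varrho_0,u_0,m_0,U_0)=\big(\varrho^-+\sigma(t)\Delta\psi,\ \ 0,\ \ -\sigma'(t)\nabla\psi,\ \ \sigma''(t)\psi\,\mathrm{Id}\big)
$$

is a relaxed flow. Its defect $E_0=(m_0,U_0)$ has compact support in time. Choose $\sigma$ to vary so slowly that $|E_0|\le a_0^2$. The flow is then $(a_0,r_0)$-good if $1/r_0$ is a large enough integer. Set $r_q=\varepsilon^{5q/2}r_0$.

Applying Proposition 2 repeatedly gives $(a_q,r_q)$-good flows. The choice of $a_0$ preserves $K^{-1}\le\varrho_q\le K$ and $|u_q|\le1$. By (3), the pair $Y_q=(\varrho_q,u_q)$ satisfies $|\nabla_{t,x}Y_q|\le Ca_q/r_q$. Interpolating with $|Y_{q+1}-Y_q|\le C_0a_q$ gives

$$
\|Y_{q+1}-Y_q\|_{C^\alpha(\mathbb R\times\mathbb T^3)}\le Ca_q\,r_{q+1}^{-\alpha}.
$$

The right side is geometric with ratio $\varepsilon^{\gamma-5\alpha/2}<1$. Hence $Y_q$ converges in $C^\alpha$ to some $(\varrho,u)$ with $\varrho\ge1/K$. Since $E_q\to0$ uniformly, $m_q\to\varrho u$ and $U_q\to\varrho u\otimes u$ uniformly. So $(\varrho,u)$ solves (1) with $p=0$.

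Since $\sum_q r_q/a_q<\infty$, all modifications occur in a bounded time interval. Thus $(\varrho,u)=(\varrho^\pm,0)$ near $t=\pm\infty$. Finally, (1) with $p=0$ is invariant under $(\varrho,u)\mapsto(\varrho,\mu u)(\mu t+t_0,x)$. Suitable $\mu>0$ and $t_0$ place the transition inside $[0,T]$. ∎

## 3. Stationary tubes

Let $\Xi$ consist of the nine vectors $e_k$ and $e_k\pm e_l$ ($k<l$). For $\xi\in\Xi$, let $\ell_\xi\subset\mathbb T^3$ be a closed line with direction $\xi$. The difference set $\ell_\xi-\ell_{\xi'}$ of two such lines is compact, and it is null because it is a smooth image of $\mathbb R^2$. We may therefore translate the lines one at a time to make them disjoint. If $\Gamma$ is their union, then $\Gamma-\Gamma$ is also compact and null.

Write $B_s(\cdot)$ for the closed $s$-neighbourhood in $\mathbb T^3$, and put $M=5\cdot13^3$. Fix an absolute constant $\kappa\in(0,1)$ so small that the tubes $B_\kappa(\ell_\xi)$ are disjoint and

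$$
\operatorname{vol}B_{8\kappa}(\Gamma-\Gamma)<1/M. \tag{4}
$$

**Lemma 3.** *Let $K^{-1}\le\bar\varrho\le K$. Let $\bar R$ be a vector and $\bar S$ a symmetric matrix with $|\bar R|,|\bar S|\le a^2$. There are a smooth function $\Theta$ and a smooth vector field $W$ on $\mathbb T^3$, supported in $B_\kappa(\Gamma)$, with $\|(\Theta,W)\|_{C^k}\le C(k,K)\,a$ for every $k$, such that*

$$
\operatorname{div}W=0,\qquad W\cdot\nabla(\Theta,W)=0,
$$

$$
\langle\Theta\rangle=0,\qquad\langle W\rangle=0,\qquad\langle\Theta W\rangle=\bar R,\qquad\langle\bar\varrho\,W\otimes W\rangle=\bar S+4a^2\mathrm{Id}.
$$

*In particular, $\Theta W$ and $W\otimes W$ are divergence-free.*

**Proof.** Fix smooth functions $\phi_\xi$ supported in $B_\kappa(\ell_\xi)$ with $\xi\cdot\nabla\phi_\xi=0$, $\langle\phi_\xi\rangle=0$ and $\langle\phi_\xi^2\rangle=1$. For example, normalize a transversal derivative of a bump function of the distance to $\ell_\xi$.

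We have $\bar S+4a^2\mathrm{Id}=\sum_\xi c_\xi\,\xi\otimes\xi$, where

$$
c_{e_k\pm e_l}=\max(\pm\bar S_{kl},0),\qquad c_{e_k}=4a^2+\bar S_{kk}-\sum_{l\ne k}|\bar S_{kl}|\ \ge\ a^2 .
$$

Put $A_\xi=(c_\xi/\bar\varrho)^{1/2}$ and

$$
W=\sum_{\xi\in\Xi} A_\xi\phi_\xi\,\xi,\qquad \Theta=\sum_{k=1}^3\frac{\bar R_k}{A_{e_k}}\phi_{e_k}.
$$

All coefficients are at most $C(K)a$ in size. The identities follow because the $\phi_\xi$ have disjoint supports. ∎

## 4. Proof of Proposition 2

Assume $\varepsilon\le1/3$. In this section, constants $C$ depend only on $K$, and in particular not on $\varepsilon,a,r$. To estimate a field and its first derivatives together, we write

$$
F=O(\delta)\qquad\text{if}\qquad |F|+\varepsilon[F]\le C\delta .
$$

The product rule gives $O(\delta)\,O(\delta')=O(\delta\delta')$.

### Step 1. Cells

For $z_0=(t_0,x_0)\in\mathbb R\times\mathbb R^3$, define the convex cell

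$$
Q(z_0)=\{z_0+(s,\ s\,u(z_0)+y):\ |s|\le\tau,\ |y|\le2r\}.
$$

We claim that every smooth $F$ satisfies

$$
|F-F(z_0)|\le3\sup\,[F]\qquad\text{on }Q(z_0). \tag{5}
$$

Let $\omega=\max_{Q(z_0)}|u-u(z_0)|$. The derivative of $F$ along the vector $(s,\,s\,u(z_0)+y)$ is

$$
sD_tF+\big(y+s(u(z_0)-u)\big)\cdot\nabla F,
$$

which has norm at most $(2+\omega/a)[F]$ in the cell. Taking $F=u$ and using (3) gives $\omega\le(2+\omega/a)\varepsilon a$. Hence $\omega\le a$, and (5) follows.

Let $z_j=(t_j,x_j)$ run over the points of $\tau\mathbb Z\times r\mathbb Z^3$ with $\operatorname{dist}(t_j,I)\le\tau$. Put $Q_j=Q(z_j)$, and let the constants $\varrho_j,u_j,E_j=(R_j,S_j)$ be the values of $\varrho,u,E$ at $z_j$. By (3) and (5),

$$
\varrho-\varrho_j=O(\varepsilon a),\qquad u-u_j=O(\varepsilon a),\qquad E-E_j=O(\varepsilon a^2)\qquad\text{on }Q_j. \tag{6}
$$

Define

$$
X_j=x-x_j-(t-t_j)u_j,\qquad D_j=\partial_t+u_j\cdot\nabla,
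$$

so that $D_jX_j=0$. Since $\tau|u-u_j|\le r$ on $Q_j$,

$$
[F]\le2r|\nabla F|+\tau|D_jF|\qquad\text{on }Q_j. \tag{7}
$$

Suppose $Q_i$ and $Q_j$ share a point $(t,x)$. Then $|t_i-t_j|\le2\tau$, and (5) gives

$$
|u_i-u_j|\le6\varepsilon a. \tag{8}
$$

At that point,

$$
|x_i-x_j-(t_i-t_j)u_j|=|X_j-X_i+(t-t_i)(u_j-u_i)|\le6r.
$$

For fixed $j$, this leaves at most $5$ values of $t_i$, and at most $13^3$ values of $x_i$ for each. So **each cell meets at most $M$ cells**. In particular, a sum over $j$ of $O(\delta)$ terms supported in $Q_j$ is $O(\delta)$.

### Step 2. Cutoffs

Fix $\eta\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\eta^2(\cdot-k)=1$. Put

$$
\chi(s,y)=\eta(s/\tau)\prod_{k=1}^3\eta(y_k/r),\qquad \chi_j=\chi(t-t_j,X_j),\qquad
\zeta(t)=\sum_{\substack{s\in\tau\mathbb Z\\ \operatorname{dist}(s,I)\le\tau}}\eta^2\Big(\frac{t-s}\tau\Big).
$$

Then $\chi_j$ is supported in $Q_j$, and $[\chi_j]\le C$ by (7). Also $[\zeta]\le C$, and $\zeta=1$ on $I$. We claim that

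$$
\sum_j\chi_j^2=\zeta+O(\varepsilon),\qquad \sum_j\chi_j^2E_j=E+O(\varepsilon a^2). \tag{9}
$$

Fix $z=(t,x)$, and compare $\chi_j(z)$ with

$$
\tilde\chi_j=\chi\big(t-t_j,\ x-x_j-(t-t_j)u(z)\big).
$$

Summing first over $x_j$ shows that $\sum_j\tilde\chi_j^2=\zeta(t)$. If $\chi_j(z)\ne0$ then $z\in Q_j$, and if $\tilde\chi_j\ne0$ then $z_j\in Q(z)$. There are boundedly many such $j$. For each of them, (5) gives $|u_j-u(z)|\le3\varepsilon a$, so $|\chi_j(z)-\tilde\chi_j|\le C\varepsilon$. Together with the bounds on $[\chi_j]$ and $[\zeta]$, this proves the first claim. The second follows from the first, (6), and $\zeta E=E$.

### Step 3. Disjoint moving tubes

For shifts $y_j\in\mathbb T^3$, put

$$
\lambda=\frac{\kappa}{\varepsilon r},\qquad \Phi_j=\lambda X_j+y_j\pmod{\mathbb Z^3},\qquad P_j=\{z\in Q_j:\ \Phi_j(z)\in B_\kappa(\Gamma)\}.
$$

We choose the shifts so that **the sets $P_j$ are pairwise disjoint**.

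Suppose $Q_i$ meets $Q_j$. The difference $X_j-X_i$ depends only on $t$ and has derivative $u_i-u_j$. By (8), on $Q_j$ the function $\lambda(X_j-X_i)$ stays within $6\varepsilon a\tau\lambda=6\kappa$ of its value $v_{ij}$ at $t=t_j$. Thus $P_i$ can meet $P_j$ only if

$$
y_j-y_i+v_{ij}\in B_{8\kappa}(\Gamma-\Gamma).
$$

By (4), for a given $y_i$ this excludes a set of $y_j$ of volume less than $1/M$.

Modulo spatial translation by $\mathbb Z^3$, there are finitely many classes of cells. Distinct cells in one class are disjoint, since $4r<1$. Choose one shift for each class in turn. A representative of the current class meets at most $M$ cells, so some shift is not excluded by the earlier choices. By periodicity, it works for the whole class.

### Step 4. The wave in one cell

Let $\Theta_j,W_j$ be given by Lemma 3 for $(\varrho_j,R_j,S_j)$. For a smooth field $F$ on $\mathbb T^3$, put

$$
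G_jF=\lambda^{-2}\big(\Delta^{-1}(F-\langle F\rangle)\big)\circ\Phi_j .
$$

Then $\Delta G_jF=F\circ\Phi_j-\langle F\rangle$ and $D_jG_jF=0$, and $G_jF$ is divergence-free if $F$ is. By Fourier series, $|\nabla^kG_jF|\le C\lambda^{k-2}\|F\|_{C^5}$ for $k\le3$.

Define potentials supported in $Q_j$ by

$$
h=\chi_jG_j\Theta_j,\qquad f=\chi_jG_jW_j,\qquad g=\chi_j^2G_j(\Theta_jW_j),\qquad H=\chi_j^2G_j(\varrho_jW_j\otimes W_j),
$$

and put

$$
b=D_jh+\operatorname{div}(\varrho_jf+g),\qquad d=D_j(\varrho_jf+g)+\operatorname{div}H.
$$

The wave is

$$
\begin{aligned}
\theta_j&=\Delta h, & n_j&=\Delta(\varrho_jf+g)-\nabla b,\\
w_j&=\Delta f-\nabla\operatorname{div}f,\qquad & N_j&=\Delta H-\nabla d-(\nabla d)^{\mathsf T}+(\operatorname{div}d+D_jb)\,\mathrm{Id}.
\end{aligned}
$$

The matrix $N_j$ is symmetric. All the differential operators here have constant coefficients, so they commute. Therefore

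$$
\operatorname{div}n_j=-\Delta D_jh,\qquad \operatorname{div}N_j=\Delta(\operatorname{div}H-d)+\nabla D_jb,
$$

and we obtain the exact identities

$$
D_j\theta_j+\operatorname{div}n_j=0,\qquad D_jn_j+\operatorname{div}N_j=0,\qquad\operatorname{div}w_j=0. \tag{10}
$$

To estimate the wave, expand by the product rule. The potentials $h,f$ have size $a\lambda^{-2}$, and $g,H$ have size $a^2\lambda^{-2}$. Up to constants, derivatives cost the following factors.

* A spatial derivative costs $\lambda$ on $G_jF$, but only $1/r=\varepsilon\lambda/\kappa$ on the cutoff.
* In $\operatorname{div}f$, $\operatorname{div}g$ and $\operatorname{div}H$, the derivative falls only on the cutoff.
* $D_j$ falls only on the cutoff, and costs $1/\tau=a\varepsilon\lambda/\kappa$.

By (7), applying $[\cdot]$ to any resulting term costs at most $C/\varepsilon$, so this count gives bounds in the sense of $O(\cdot)$. It shows that

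$$
\nabla\operatorname{div}f=O(\varepsilon a),\qquad \nabla\operatorname{div}g,\ \ \nabla D_jh,\ \ \nabla d,\ \ D_jb\ =\ O(\varepsilon a^2).
$$

In each Laplacian, every term with a derivative on the cutoff gains a factor $\varepsilon$. Note also that $n_j-\varrho_jw_j=\Delta g-\nabla\operatorname{div}g-\nabla D_jh$. From now on $\Theta_j,W_j$ are evaluated at $\Phi_j$, so they are $O(a)$ on $Q_j$. We obtain

$$
\begin{aligned}
(\theta_j,w_j)&=\chi_j(\Theta_j,W_j)+O(\varepsilon a),\\
n_j&=\varrho_jw_j+\chi_j^2(\Theta_jW_j-R_j)+O(\varepsilon a^2),\\
N_j&=\chi_j^2(\varrho_jW_j\otimes W_j-S_j-4a^2\mathrm{Id})+O(\varepsilon a^2),
\end{aligned} \tag{11}
$$

with all remainders supported in $Q_j$.

### Step 5. The new flow and its defect

Put $\theta=\sum_j\theta_j$ and $w=\sum_jw_j$, and define

$$
\begin{aligned}
\varrho'&=\varrho+\theta,\qquad & m'&=m+\sum_j(n_j+\theta_ju_j),\\
u'&=u+w, & U'&=U+4a^2\zeta(t)\,\mathrm{Id}+\sum_j(N_j+n_j\odot u_j+\theta_j\,u_j\otimes u_j).
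\end{aligned}
$$

These fields are smooth and periodic. They solve (2) by (10), because $\zeta(t)\,\mathrm{Id}$ is divergence-free and the $j$-th terms contribute

$$
D_j\theta_j+\operatorname{div}n_j\qquad\text{and}\qquad D_jn_j+\operatorname{div}N_j+u_j(D_j\theta_j+\operatorname{div}n_j)
$$

to the first two equations. The flow is unchanged when $\operatorname{dist}(t,I)>2\tau$. Also $(\theta,w)=O(a)$ by (11), which gives $C_0$. It remains to prove that the new flow is good.

Put $v_j=u'-u_j$. Substitution in the definition of the defect gives the exact formulas

$$
\begin{aligned}
R'&=R-\varrho w+\sum_j(n_j-\theta_jv_j),\\
S'&=S+4a^2\zeta\,\mathrm{Id}-R\odot w+\varrho w\otimes w+\sum_j(N_j-n_j\odot v_j+\theta_j\,v_j\otimes v_j).
\end{aligned}
$$

On $Q_j$, (6) gives $v_j=w+O(\varepsilon a)$, and it allows us to replace $\varrho_j$ by $\varrho$ in (11). Since $a\le\varepsilon$, every $O(a^3)$ term is $O(\varepsilon a^2)$. This covers $R\odot w$ and $\theta_jv_j\otimes v_j$. Likewise, $n_j=\varrho w_j+O(a^2)$ gives

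$$
\sum_jn_j\odot v_j=2\varrho w\otimes w+O(\varepsilon a^2).
$$

Now insert (11). By (9), the terms $R$ and $S+4a^2\zeta\,\mathrm{Id}$ are cancelled up to $O(\varepsilon a^2)$, leaving

$$
R'=\sum_j\chi_j^2\Theta_jW_j-\theta w+O(\varepsilon a^2),\qquad
S'=\varrho\Big(\sum_j\chi_j^2W_j\otimes W_j-w\otimes w\Big)+O(\varepsilon a^2).
$$

Expand $\theta w$ and $w\otimes w$ using the first line of (11). The field $\chi_j(\Theta_j,W_j)$ vanishes outside $P_j$, so products of leading terms from different cells vanish by Step 3. The diagonal products cancel the two sums. Hence

$$
E'=O(\varepsilon a^2). \tag{12}
$$

### Step 6. Closing the induction

Let $D_t'=D_t+w\cdot\nabla$ be the new material derivative. Since $\tau|w|\le Cr$, every $F$ satisfies $\tau|D_t'F|\le C[F]$. Thus (12) gives

$$
|E'|\le C\varepsilon a^2,\qquad r|\nabla E'|+\tau|D_t'E'|\le Ca^2. \tag{13}
$$

Write $Z_j=(\Theta_j,W_j)$, so that $(\varrho',u')=(\varrho,u)+\sum_j\chi_jZ_j+O(\varepsilon a)$. We claim that

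$$
r|\nabla(\varrho',u')|\le Ca/\varepsilon,\qquad \tau|D_t'(\varrho',u')|\le Ca. \tag{14}
$$

The first bound follows from (3) and $(\theta,w)=O(a)$. For the second, derivatives of $(\varrho,u)$, of $\chi_j$, and of the $O(\varepsilon a)$ remainder contribute at most $Ca$. Since $D_jZ_j=0$, the only other terms are

$$
\tau\chi_jD_t'Z_j=\tau\chi_j\,v_j\cdot\nabla Z_j .
$$

Such a term vanishes outside $P_j$. On $P_j$, Step 3, (6) and (11) give $|v_j-\chi_jW_j|\le C\varepsilon a$. Since $W_j\cdot\nabla Z_j=0$, the term is at most $C\tau\cdot\varepsilon a\cdot\lambda a\le Ca$. This proves (14).

The new parameters are

$$
a'=\varepsilon^\gamma a,\qquad r'=\varepsilon^{5/2}r,\qquad \tau'=r'/a'\le\varepsilon^2\tau.
$$

With $[F]'=r'|\nabla F|+\tau'|D_t'F|$, estimates (13) and (14) become

$$
|E'|\le C\varepsilon a^2,\qquad [E']'\le C\varepsilon^2a^2,\qquad[(\varrho',u')]'\le C\varepsilon^{3/2}a .
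$$

For the new flow to be $(a',r')$-good, these three quantities must be at most $\varepsilon^{2\gamma}a^2$, $\varepsilon^{1+2\gamma}a^2$ and $\varepsilon^{1+\gamma}a$, respectively. All three conditions hold once $C\varepsilon^{1/2-\gamma}\le1$. This proves Proposition 2, and with it Theorem 1. ∎
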